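\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{claim}
\declaretheorem[sibling=theorem]{proposition}

\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OFF}{\mathrm{OFF}}

\title{Asymptotically Optimal Caching with Reserves\\ and Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{caching with reserves}, several agents share a cache of size $k$, of which at least $k_i$ slots must always hold pages of agent $i$. Ibrahimpur, Purohit, Svitkina, Vee and Wang gave $O(\ln k)$-competitive randomized algorithms for this problem. We determine the competitive ratio up to a lower-order term, for every choice of reserves. Let $k_0$ be the number of unreserved slots, and let $\kappa\le k$ be $k_0$ plus the sum of the $k_0+1$ largest reserves. We give a polynomial-time algorithm with ratio $H_\kappa+O(\log\log\kappa)$, where the harmonic number $H_\kappa$ is a lower bound. Some additive term is necessary: already with two agents the ratio can be at least $H_k+\Omega(1)$, so the problem is strictly harder than classical caching.

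Our method also applies when the feasible cache states are the bases of an arbitrary matroid of rank $k$. There it gives an $O(\log k)$-competitive algorithm, which is optimal up to a constant and improves the $O(\log^2k)$ bound of Buchbinder, Chen and Naor.
\end{abstract}

\section{Introduction}

The classical caching problem asks us to serve an online sequence of page requests with a cache of $k$ pages, incurring as few misses as possible. Its randomized competitive ratio is exactly $H_k=1+\frac12+\dots+\frac1k$~\cite{fiat,mcgeoch,acn}. Less is known once the contents of the cache are constrained. Such constraints arise from hardware, where a page may fit only in certain slots, and from sharing, where each user expects some part of the cache.

Ibrahimpur et al.~\cite{reserves} modeled the second situation as \emph{caching with reserves}. They gave a $2\ln(k+1)$-competitive fractional algorithm and rounded it online at the loss of a further constant factor. They later obtained an $O(\log k)$ ratio in polynomial time by a marking algorithm~\cite{marking}. The case of equal reserves corresponds to \emph{companion caching} with free reorganization~\cite{brehob,mendel}. Both problems are instances of \emph{matroid caching}, introduced by Buchbinder, Chen and Naor~\cite{bcn}. Their algorithm is $O(\log^2k)$-competitive in general. It does better for special matroids, and is optimal up to a constant factor for companion caching. For the more general multistage matroid maintenance problem, Gupta, Talwar and Wieder~\cite{gtw} also obtain a product of two logarithms, the second of which comes from rounding.

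These results leave two questions. Do reserves cost a constant factor over classical caching? Do general matroid constraints cost a second logarithm? We show that both answers are no.

\subsection{Our Contributions and Techniques}

Suppose there are $m$ agents with reserves $k_1\ge\dots\ge k_m$, and let $k_0=k-\sum_{i\ge1}k_i\ge1$. Define the \emph{effective cache size}
\[
\kappa=k_0+\sum_{i=1}^{\min(m,\,k_0+1)}k_i\ \le\ k .
\]
Our main result is the following (Section~\ref{sec:reserves}). Its $O(1)$ term is an absolute constant.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Online caching with reserves has a polynomial-time randomized integral algorithm with competitive ratio $H_\kappa+5\ln H_\kappa+O(1)$.
\end{restatable}

In particular the ratio is at most $(1+o(1))\ln k$. The leading term is optimal for every choice of reserves, by the argument that Mendel and Seiden~\cite{mendel} used for equal reserves.

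\begin{restatable}{proposition}{easyprop}\label{prop:easy}
If every agent $i$ owns more than $k_i+k_0$ pages, then no randomized algorithm has competitive ratio below $H_\kappa$.
\end{restatable}

One would like to attain $H_\kappa$, or at least $H_k$, exactly. We prove that this is impossible (Appendix~\ref{apx:lower}).

\begin{restatable}{theorem}{lowerthm}\label{thm:lower}
There is a constant $\varepsilon>0$ such that, for every sufficiently large $k$, some instance of caching with reserves with two agents and cache size $k$ admits no randomized algorithm with competitive ratio below $H_k+\varepsilon$.
\end{restatable}

Our last result removes the second logarithm for general matroids (Section~\ref{sec:matroid}). It is tight, since classical caching is the case of a uniform matroid.

\begin{restatable}{theorem}{matroidthm}\label{thm:matroid}
Online caching under any matroid of rank $k$ has an $O(\log k)$-competitive randomized integral algorithm. It runs in polynomial time given an independence oracle.
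\end{restatable}

We do not determine where the worst-case additive term for reserves lies between $\Omega(1)$ and $O(\log\log k)$, nor the best leading constant for general matroids. We do not consider the offline problem.

Both algorithms follow one framework (Section~\ref{sec:framework}), which makes no attempt to reproduce the marginals of a fractional solution. Each page has a deterministic \emph{age}, which plays the role of its dual load in primal-dual caching algorithms~\cite{young,bbn,reserves}. We add independent exponential noise to the ages and keep out of the cache a feasible set of maximum total score. This is the perturbed-leader rule of Kalai and Vempala~\cite{kv}; random priorities also underlie optimal algorithms for classical caching~\cite{acn,onlinemin}. Because the noise is memoryless, the drop in the expected maximum score pays for the miss on a requested page, whatever the matroid. The main work is to decide which pages to age, so that aging disturbs the cache very little.

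\section{Preliminaries and Notation}\label{sec:prelims}

Let $\U$ be a universe of $n$ pages. In matroid caching we are given a loopless matroid of rank $k$ on $\U$. The cache must be a basis, and it must contain each page when that page's request is served. In caching with reserves, $\U$ is partitioned into sets $\U(1),\dots,\U(m)$, and the bases are the $k$-sets with at least $k_i$ pages from each $\U(i)$. We write $ag(p)$ for the agent that owns page $p$. Any dummy pages are counted in $\U$.

The algorithm and the offline optimum start from the same cache, and their numbers of misses are $\ALG$ and $\OPT$. The adversary is oblivious. Our upper bounds on $\E[\ALG]/\OPT$ need no additive constant, and our lower bounds hold even if one is allowed. Running times are per request and polynomial in $n$, with sampling and comparison of real numbers counted as single operations.

We let an algorithm change its cache at any time, at a cost of one per page exchanged. This gives it no extra power. Indeed, a lazy algorithm with cache $C$ can follow one with cache $C'$: on a miss at $p\in C'\setminus C$, it evicts a page of the circuit in $C+p$ that lies outside $C'$. Each miss decreases $|C'\setminus C|$, and each exchange in $C'$ increases it by at most one.

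Pages outside the cache are called \emph{holes}. The feasible sets of holes are the bases of the dual matroid, which has rank $h=n-k$. \emph{From now on, ``basis'', ``span'' and the rank function $r$ refer to this dual matroid.} For caching with reserves, put $u_i=|\U(i)|-k_i$. Then
\[
r(Z)=\min(h,\bar r(Z)),\qquad\text{where}\quad \bar r(Z)=\sum_i\min\bigl(u_i,|Z\cap\U(i)|\bigr).
\]

We write $x(Z)=\sum_{q\in Z}x_q$. A vector $x\in[0,1]^{\U}$ is \emph{spanning} if $x(\U\setminus Z)\ge h-r(Z)$ for all $Z\subseteq\U$. The support of a spanning vector contains a basis. For caching with reserves,
\begin{equation}\label{eq:span}
x\text{ is spanning}\iff\sum_i\min\bigl(u_i,x(\U(i))\bigr)\ge h .
\end{equation}
For the forward direction, let $Z$ consist of the pages of the agents with $x(\U(i))\ge u_i$. For the converse, the sum is at most $\bar r(Z)+x(\U\setminus Z)$ for every $Z$.

Suppose that a set of pages containing a basis is given distinct positive scores, and let $B$ be the basis of maximum total score in that set. We use three standard consequences of the greedy algorithm.
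\begin{enumerate}[label=(M\arabic*),noitemsep]
\item A scored page is in $B$ if and only if it is not spanned by the pages of higher score.
\item For each $t$, the number of pages of $B$ with score at least $t$ equals the rank of the set of all pages with score at least $t$.
\item Changing the score of one page, or adding or removing one page, changes $B$ by at most one exchange (provided that a basis remains).
\end{enumerate}

\section{Caching with Perturbed Ages}\label{sec:framework}

\subsection{Algorithm}

The framework has integer parameters $1\le a\le L$. Each page $q$ has an integer \emph{age} $w_q\ge0$, and is \emph{active} if $w_q\ge1$. At the start we draw independent variables $G_q$ with $\Pr[G_q>t]=2^{-t}$ for $t\ge0$, so that $\E[G_q]=1/\ln2$. The \emph{score} of an active page is $w_q+G_q$. At all times, the holes form the basis $B$ of active pages with maximum total score.

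For an integer $j$, let $R_j$ be the set of active pages with $w_q+G_q\ge j$. It contains each page $q$ independently, with probability
\[
x^j_q=\begin{cases}\min(1,2^{w_q-j})&\text{if $q$ is active,}\\0&\text{otherwise.}\end{cases}
\]
While a request for $p$ is being processed, $y^j$ denotes $x^j$ with the coordinate of $p$ set to zero.

\begin{algorithm}[h]
\DontPrintSemicolon
\caption{Caching with perturbed ages.}\label{alg:main}
Set $w_q\leftarrow0$ for pages in the initial cache and $w_q\leftarrow L$ for all other pages\;
\ForEach{request for a page $p$}{
  \While{$y^a$ is not spanning}{
    Choose $S\subseteq\U$ with $h-r(\U\setminus S)\ge1$ and with $w_q<L$ for all $q\in S\setminus\{p\}$\;
    \emph{Raise:} increase the age of every active page of $S$ by one\;
    \emph{Admit:} set the age of every inactive page of $S$ to one\;
  }
  \emph{Reset:} set $w_p\leftarrow0$ and serve the request\;
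}
\end{algorithm}

An iteration of the while loop of Algorithm~\ref{alg:main} is a \emph{tick}, and $c=h-r(\U\setminus S)$ is its \emph{value}. Every basis has at least $c$ pages in $S$. The rules for choosing $S$ are given in Sections~\ref{sec:reserves} and~\ref{sec:matroid}. They depend only on $p$ and the ages, so the ages are deterministic.

The vector $x^a$ is always spanning. It starts as the indicator of a basis, ticks only increase it, and a reset replaces it with the spanning vector $y^a$. Hence $B$ always exists, and a request for an inactive page changes nothing. Some basis avoids $p$, so every tick increases the age of a page other than $p$. A request therefore causes at most $nL$ ticks. Between requests, all ages are at most $L$.

\subsection{Analysis}

Let $\Phi$ be $\ln2$ times the expected total score of $B$. The \emph{amortized cost} of an operation is its expected number of exchanges plus the change in $\Phi$. Let $D$ be the sum of the values of all ticks.

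\begin{lemma}\label{lem:dual}
We have $D\le L\cdot\OPT$. If the total amortized cost is at most $\rho D+\beta\cdot\OPT$ with $\rho\ge\ln2$, then $\E[\ALG]\le(\rho L+\beta)\,\OPT$.
\end{lemma}

\begin{proof}
Let $O$ be the set of holes of the optimum and let $\Psi=\sum_{q\in O}(L-w_q)$, which is initially zero. For each request $p$, let the optimum move first. Each of its exchanges increases $\Psi$ by at most $L$, and afterwards $p\notin O$. A tick of value $c$ decreases $\Psi$ by $|O\cap S|\ge c$, and the reset leaves $\Psi$ unchanged. So at the end $0\le\Psi\le L\cdot\OPT-D$.

Initially $\Phi=hL\ln2+h$. At the end, the active pages of $O$ extend to a fixed basis of active pages, so $\Phi\ge w(O)\ln2+h$. Thus $\Phi$ falls by at most $\Psi\ln2$ overall, and
\[
\E[\ALG]\le\rho D+\beta\cdot\OPT+(L\cdot\OPT-D)\ln2\le(\rho L+\beta)\,\OPT.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ops}
The three operations have the following amortized costs.
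\begin{enumerate}[label=(\roman*),noitemsep]
\item A reset costs at most $0$.
\item A raise costs at most $c\ln2+2\,\E[\,|B'\cap S|-c\,]$, where $B'$ is the basis after the raise.
\item For any $\theta\ge1$, admitting a set $Q$ costs at most $(\theta+1)\E[d]+4|Q|2^{-\theta}$, where $d$ is the number of holes with score below $\theta$ just before the admission.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $p$ is active, and condition on the scores of the other pages. There is a threshold $T$, possibly infinite, such that $p\in B$ exactly when $w_p+G_p>T$. In that event the reset makes one exchange and lowers the total score by $w_p+G_p-T$. Otherwise it does nothing to $B$. By memorylessness,
\[
\ln2\cdot\E[(w_p+G_p-T)^+]\ge\Pr[w_p+G_p>T].
\]

(ii) The total score increases by at most $|B'\cap S|$. For a page in $S$, the set of pages with higher score can only shrink, and for a page outside $S$ it can only grow. By (M1), pages enter the basis only inside $S$ and leave it only outside $S$. The number of exchanges is therefore $|B'\cap S|-|B\cap S|\le|B'\cap S|-c$.

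(iii) By (M1) every new hole lies in $Q$, and by (M2) at most $d$ new holes have score below $\theta$. So the expected number of exchanges is at most $\E[d]+|Q|2^{1-\theta}$. By (M2), the total score is the integral over $t>0$ of the rank of the pages with score at least $t$. For $t\le\theta$ this rank grows by at most $d$. For $t>\theta$ it grows in expectation by at most $|Q|2^{1-t}$. Hence $\Phi$ grows by at most $\theta\,\E[d]+|Q|2^{1-\theta}$.
\end{proof}

We also need a version of the well-known fact that sampling from a fractional basis gives a set of large rank~\cite{ccpv,gtw}. It holds for any matroid of rank $h$ on $h+k$ elements.

\begin{lemma}\label{lem:sample}
Suppose that $x^j$ is spanning. Let $\Delta\ge0$ be an integer and let $\lambda=2^\Delta$. For every fixed $Z\subseteq\U$,
\[
\E[h-r(Z\cup R_{j-\Delta})]\le(h-r(Z))\,e^{-\lambda}.
\]
Moreover, $\E[h-r(R_{j-\Delta})]\le ke^{-\lambda}$.
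\end{lemma}

\begin{proof}
Start from $Z$, and add each page $q$ at an independent exponential time of rate $x^j_q$. When the current set has rank $h-d$, the pages outside its span have total rate at least $d$. So the expected value of $d$ at time $\lambda$ is at most $(h-r(Z))e^{-\lambda}$. By that time, $q$ has been added with probability at most $\min(1,\lambda x^j_q)=x_q^{j-\Delta}$. This proves the first bound.

For the second, take $Z=\{q:x^j_q=1\}$, which is contained in $R_{j-\Delta}$. Outside $Z$ we have $x^j_q\le\frac12$, so $h-r(Z)\le x^j(\U\setminus Z)\le\sum_q(1-x^j_q)\le n-h=k$.
\end{proof}

\section{Online Caching with Reserves}\label{sec:reserves}

This section proves our main theorem, which we restate.

\mainthm*

\subsection{Notation}

Let $\ell=\lceil\log_2(\kappa+1)\rceil$, $\Delta=\lceil\log_2\ell\rceil+2$ and $\lambda=2^\Delta\ge4\ell$. We use five equally spaced levels:
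\[
\theta=\ell+\Delta,\qquad a=\ell+2\Delta,\qquad f=\ell+3\Delta,\qquad b=\ell+4\Delta,\qquad L=\ell+5\Delta .
\]
They satisfy $\theta+1\le\lambda$ and $L\le3\lambda$. At the start of a tick, agent $i$ is \emph{saturated} if $y^b(\U(i))\ge u_i$. The agent $i=ag(p)$ has $y^a(\U(i))<u_i$, since otherwise~\eqref{eq:span} would show that $y^a$ is spanning along with $x^a$. As $y^b\le y^a$, this agent is not saturated.

\subsection{Algorithm}

We run Algorithm~\ref{alg:main} with
\[
S=\{p\}\cup\{q: ag(q)\text{ is not saturated and }w_q<L\}.
\]
A saturated agent is very likely to have $u_i$ pages with score at least $f$. However, the number of agents is not bounded in terms of $\kappa$, so we make this property certain. To \emph{boost} a saturated agent $i$, take its $u_i$ active pages of highest score, and add $L$ to the score of each one whose score is below $f$. Just before each tick, we boost every saturated agent that is not already boosted. When an active page $p$ is requested, we first undo the boost of $ag(p)$, if there is one.

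The ages of an agent's pages do not change while it is boosted. So during a tick, the boosted agents are exactly the saturated ones. Boosts do not affect the ages or the sets $R_j$. Lemma~\ref{lem:dual} remains valid because boosts only increase the final value of $\Phi$. Lemma~\ref{lem:ops} remains valid because $ag(p)$ is not boosted at a reset of an active page $p$, so the other scores are then independent of $G_p$.

\subsection{Analysis}

Fix a tick. Ages, the vectors $y^j$ and the sets $R_j$ refer to its start. Let $Z=\U\setminus S$. Let $F$ consist of all pages of the agents with $y^a(\U(i))\ge u_i$, together with all pages $q$ that have $y^a_q=1$. Then $Z\subseteq F$ and $p\notin F$.

\begin{claim}\label{cl:size}
We have $\bar r(F)<h$ and $c=h-\bar r(Z)\ge1$. Moreover,
\[
y^a(\U\setminus F)<c,\qquad y^b(S)<c,\qquad |S|\le(\kappa+1)c .
\]
\end{claim}

\begin{proof}
Neither $y^a$ nor $y^b$ is spanning. The sum in~\eqref{eq:span} equals $\bar r(F)+y^a(\U\setminus F)$ for the first vector and $\bar r(Z)+y^b(S)$ for the second, so both quantities are below $h$. Since $\bar r(Z)\le\bar r(F)$, this proves everything except the bound on $|S|$.

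Let $J$ be the set of unsaturated agents. Each $i\in J$ has fewer than $u_i$ pages in $Z$, so $|S\cap\U(i)|\ge k_i+1$. Using $h=\sum_iu_i-k_0$, we get
\[
c=\sum_{i\in J}\bigl(|S\cap\U(i)|-k_i\bigr)-k_0 .
\]
Hence $|J|\le(k_0+1)+(c-1)$, and $|S|=c+k_0+\sum_{i\in J}k_i\le c+\kappa+(c-1)\kappa$.
\end{proof}

The next claim says that $S$ contains hardly more holes than it is forced to. It is the reason that the leading constant is one.

\begin{claim}\label{cl:raise}
The basis $B'$ after the raise satisfies $\E|B'\cap S|\le c+4c/\lambda$.
\end{claim}

\begin{proof}
Call an active page $q\in S\setminus\{p\}$ an \emph{outlier} if
\[
\bigl(q\notin F\text{ and }w_q+1+G_q\ge f\bigr)\qquad\text{or}\qquad\bigl(w_q<b\text{ and }w_q+1+G_q\ge L\bigr).
\]
By Claim~\ref{cl:size}, the expected number of outliers is at most $\frac2\lambda y^a(\U\setminus F)+\frac2\lambda y^b(S)\le4c/\lambda$. Take the scores after the raise, lower those of the outliers to distinct values in $(0,1)$, and let $B''$ be the resulting maximum basis. By (M3), it suffices to prove $|B''\cap S|=c$, that is, $|B''\cap Z|=\bar r(Z)$.

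Suppose instead that $|B''\cap Z\cap\U(i)|<\min(u_i,|Z\cap\U(i)|)$ for some agent $i$. Then some page $z\in(Z\cap\U(i))\setminus B''$ has score at least $f$. If $i$ is saturated, this follows from its boost. If $i$ is unsaturated, then every page of $Z\cap\U(i)$ has age $L$, and hence score at least $L$. There are two cases.
\begin{itemize}
\item Suppose $B''$ has $u_i$ pages of agent $i$. Then $\U(i)\not\subseteq Z$, so $i$ is unsaturated. Each of these $u_i$ pages can be exchanged for $z$, so each has score at least $L$ and is not an outlier. Apart from $p$, they therefore all have age at least $b$, as does $z$. This gives $y^b(\U(i))\ge u_i$, a contradiction.
\item Suppose $B''$ has fewer than $u_i$ pages of agent $i$. Then $\bar r(B''+z)=h+1$, and every page of $B''$ can be exchanged for $z$. So every page of $B''$ has score at least $f$ and is not an outlier. Pages outside $F$ are not boosted, so $B''+z\subseteq F+p$. This gives $\bar r(F)\ge h$, contradicting Claim~\ref{cl:size}.\qedhere
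\end{itemize}
\end{proof}

\begin{claim}\label{cl:tick}
The amortized cost of a tick of value $c$ is at most $(\ln2+13/\lambda)\,c$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:ops}(ii) and Claim~\ref{cl:raise}, the raise costs at most $(\ln2+8/\lambda)c$. After it, the pages with score at least $\theta$ include $R_\theta$, and they span $Z$ because of the boosts. By (M2) and Lemma~\ref{lem:sample}, the expected number of holes with score below $\theta$ is at most $\E[h-r(Z\cup R_\theta)]\le ce^{-\lambda}$. At most $|S|\le2^\ell c$ pages are admitted. By Lemma~\ref{lem:ops}(iii), the admission costs at most $\lambda e^{-\lambda}c+4c/\lambda\le5c/\lambda$.
\end{proof}

\begin{claim}\label{cl:boost}
The total amortized cost of making and undoing boosts is $O(\OPT)$.
\end{claim}

\begin{proof}
A boost of agent $i$ changes $(u_i-|R_f\cap\U(i)|)^+$ scores. The restriction of $x^b$ to $\U(i)$ is spanning for the uniform matroid of rank $u_i$. By the second bound of Lemma~\ref{lem:sample}, the expected number of changed scores is at most $k_ie^{-\lambda}\le\kappa e^{-\lambda}$. By (M3), a boost and its undoing together cost at most $(L+2)\kappa e^{-\lambda}$.

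If no page of $i$ has ever changed age, then $i$ has $u_i$ pages of age $L$ and the boost changes no score. Every other boost of $i$ can be charged to a change in the age of one of its pages since its previous boost, or since the start. By Claim~\ref{cl:size}, ages increase at most $(\kappa+1)D$ times. A reset of an active page either follows an increase since that page's previous reset, or is the first request for an initial hole, which the optimum must also fetch. So there are at most $2(\kappa+1)D+\OPT\le3(\kappa+1)L\cdot\OPT$ changes of age. Finally, $\kappa(\kappa+1)\le2^{\lambda/2}$ and $L\le3\lambda$ give $3\kappa(\kappa+1)L(L+2)e^{-\lambda}=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:dual} and Claims~\ref{cl:tick} and~\ref{cl:boost}, the competitive ratio is at most
\[
(\ln2+13/\lambda)L+O(1)=\ell\ln2+5\Delta\ln2+O(1)=H_\kappa+5\ln H_\kappa+O(1).
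\]
The loop condition is tested by~\eqref{eq:span} and $B$ is computed greedily, so the running time is polynomial.
\end{proof}

\section{Online Matroid Caching}\label{sec:matroid}

We now turn to arbitrary matroids.

\matroidthm*

The saturated agents are replaced by a set that is fractionally spanned at some level $j$. A random sample may fail to span much of this set, and then $S$ may hold far more than $c$ holes. We avoid this by choosing the level anew in each tick.

\subsection{Algorithm}

Let $\ell=\lceil\log_2(k+1)\rceil$, $\Delta=\lceil\log_2\ell\rceil+2$, $a=\ell+\Delta$ and $L=a+\ell+1$. There are no boosts. In a tick, for each $j\in\{a,\dots,L\}$, let $Z_j$ minimize the submodular function $r(Z)+y^j(\U\setminus Z)$. A minimizer can be found in polynomial time~\cite{gls}. Adding a page with $y^j_q=1$ to $Z$ does not increase the function, so we take $Z_j$ to contain all such pages. Put $c_j=h-r(Z_j)$. We choose
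\[
j\in\{a,\dots,L\}\text{ maximizing }2^{-j}c_j,\qquad S=\U\setminus Z_j .
\]
Since $y^a$ is not spanning, $c_a\ge1$. So the tick has value $c=c_j\ge2^{j-a}\ge1$. The pages of $S\setminus\{p\}$ have age below $j\le L$, as required.

\subsection{Analysis}

Fix a tick. The minimality of $Z_i$ gives, for every level $i\in\{a,\dots,L\}$,
\begin{equation}\label{eq:min}
y^i(\U\setminus Z_i)\le c_i,\qquad\text{and}\qquad y^i(\U\setminus Z)\ge h-r(Z)-c_i\quad\text{for all }Z\subseteq\U .
\end{equation}

\begin{claim}\label{cl:def}
At the start of the tick, the chosen level $j$ satisfies $\E[h-r(R_j)]\le16c$.
\end{claim}

\begin{proof}
Let $P=\{q:y^j_q=1\}$, which is contained in $R_j$. Outside $P$ we have $y^j_q\le\frac12$. Applying~\eqref{eq:min} to $P$ and to $\emptyset$,
\[
h-r(P)\le c+y^j(\U\setminus P)\le c+n-y^j(\U)\le k+2c .
\]
If $c\ge k$ we are done, so assume $c<k$. Then $h-r(P)\le3k$.

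Start from $P$, and add each other page $q$ at an independent exponential time of rate $y^j_q$. Let $h-d(\tau)$ be the rank at time $\tau$. The set at time $1$ is stochastically dominated by $R_j$, so it suffices to bound $\E[d(1)]$.

Suppose that the current value $d$ is at least $2c$, and choose the integer $t\ge0$ with $2^{t+1}c\le d<2^{t+2}c$. Then $2^{j-a+t}\le2^tc\le3k/2\le2^{\ell+1}$, so $j+t\le L$. The choice of $j$ gives $c_{j+t}\le2^tc\le d/2$. Outside $P$ we have $y^j=2^ty^{j+t}$. By~\eqref{eq:min} at level $j+t$, the pages outside the current span have total rate at least
\[
2^t(d-c_{j+t})\ge2^{t-1}d\ge\frac{d^2}{8c}.
\]
So whatever its value, $d$ decreases at rate at least $d(d-2c)/(8c)$.

By Jensen's inequality, the nonincreasing function $g(\tau)=\E[d(\tau)]$ satisfies $g'\le-g(g-2c)/(8c)$. If $g(1)\ge4c$, then $g'\le-g^2/(16c)$ throughout $[0,1]$. In that case $(1/g)'\ge1/(16c)$, and hence $g(1)\le16c$.
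\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Consider the holes in $S$ after the raise. By (M2), at most $h-r(R_j)$ of them have score below $j$. The others lie in $S\cap R_{j-1}$, which has expected size at most $1+2y^j(S)\le3c$ by~\eqref{eq:min}. Claim~\ref{cl:def} now gives $\E|B'\cap S|\le19c$. By Lemma~\ref{lem:ops}(ii), the raise costs at most $37c$.

The active pages contain a basis, so at most $k$ pages are admitted. By Lemma~\ref{lem:sample}, the expected number of holes with score below $\ell$ is at most $ke^{-4\ell}$. By Lemma~\ref{lem:ops}(iii) with $\theta=\ell$, the admission costs at most $(\ell+1)ke^{-4\ell}+4k2^{-\ell}\le5$.

A tick therefore has amortized cost at most $42c$. By Lemma~\ref{lem:dual}, the competitive ratio is at most $42L=O(\log k)$.
\end{proof}

\appendix

\section{Lower Bounds}\label{apx:lower}

\easyprop*

\begin{proof}
Let $J$ be the set of the first $\min(m,k_0+1)$ agents. Choose $\kappa+1$ of their pages, including at least $k_i+1$ from each $i\in J$. The reserves of the other agents leave room for at most $\kappa$ of these pages, and any $\kappa$ of them can be cached together. Requests to these pages thus form a classical caching problem with $\kappa$ slots and $\kappa+1$ pages, for which the ratio is at least $H_\kappa$~\cite{fiat}.
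\end{proof}

\lowerthm*

\begin{proof}
The notation in this proof is independent of Sections~\ref{sec:framework}--\ref{sec:matroid}. Take $k+2$ pages and let $\alpha=\lfloor k/10^4\rfloor$. The first agent owns a set $A$ of $\alpha+1$ pages and has reserve $\alpha$. The second owns the other pages and has reserve zero. So there are two holes, and at most one of them is in $A$. We view the holes as tokens that cost one to move.

We construct a random \emph{phase} and an offline solution of cost $\OFF\le3$ for it, such that every deterministic online algorithm has $\E[\ALG-H_k\cdot\OFF]=\Omega(1)$ in the phase. The two solutions agree at the start and end of each phase. Repeating phases and applying Yao's principle then proves the theorem.

\textbf{Confinement.} Let $X$ contain a feasible pair of holes. To \emph{confine to $X$} is to request all pages outside $X$ in four consecutive passes. An algorithm that moves in every pass pays at least four, which is enough to visit a pair in $X$ and then go to its final state. Any other algorithm has both tokens in $X$ throughout some pass. We announce each confinement as a whole, which only helps the algorithm. By postponing its later moves, we may then assume that the algorithm ends each confinement with both tokens in $X$.

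\textbf{Resolution.} Let $X_1,X_2$ be disjoint nonempty sets, one of which avoids $A$. The procedure $\textsc{Resolve}(X_1,X_2)$ first confines to $X_1\cup X_2$. Then, until both sets are singletons, it deletes a uniformly random page from the union of the non-singleton sets and confines to the new $X_1\cup X_2$.

If there are $\nu$ non-singleton sets with $t$ pages in total, then at least $\nu$ tokens lie on them. The next deletion therefore forces a move with probability at least $\nu/t$, which is also the expected drop in $H_{|X_1|}+H_{|X_2|}$. Hence the moves off deleted pages have expected cost at least
\begin{equation}\label{eq:resolve}
H_{|X_1|}+H_{|X_2|}-2 .
\end{equation}

\textbf{The phase.} Let the holes at the start be $v$ and $z$, with $z\notin A$. Put $N=k-1-\alpha$ and $\sigma=\lfloor\alpha/100\rfloor$.

\emph{Stage 1.} Run $\textsc{Resolve}(\{z\},\U\setminus\{v,z\})$ until the second set has two pages. The phase is \emph{special} if exactly one of them is in $A$, which happens with probability $\Omega(1)$. If it is not special, finish the procedure and end the phase. Otherwise, call the two pages $a\in A$ and $b\notin A$.

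\emph{Stage 2.} Let $A'=A\setminus\{a\}$ and $C=\U\setminus(A\cup\{b,z\})$, so that $|A'|=\alpha$ and $|C|=N$. Confine to $\{a,b\}\cup A'\cup C$. Repeatedly pick a uniformly random page of $C\cup\{a,b\}$. If it is in $C$, delete it from $C$ and confine to $\{a,b\}\cup A'\cup C$. The stage ends when $a$ or $b$ is picked. Let $s=|C|$ at that time, and let $W$ be the set of the $N-s$ pages deleted from $C$. The last pick is a fair coin independent of $s$, and
\begin{equation}\label{eq:law}
\Pr[s=t]=\frac{2(t+1)}{(N+1)(N+2)}\qquad(0\le t\le N).
\end{equation}

\emph{Stage 3.} There are three cases.
\begin{enumerate}[label=(\roman*),noitemsep]
\item If $a$ was picked or $s=0$, run $\textsc{Resolve}(\{b\},A'\cup C)$.
\item If $b$ was picked and either $1\le s\le\sigma$ or $s>N/2$, run $\textsc{Resolve}(\{a\},C)$.
\item If $b$ was picked and $\sigma<s\le N/2$, request $b$. Then repeatedly pick a uniformly random element of $C\cup\{*\}$. If it is a page, delete it from $C$ and request it, with no confinement. If it is $*$, stop and run $\textsc{Resolve}(\{a\},C)$. If $|C|$ reaches $\sigma$ first, stop and run $\textsc{Resolve}(A',W)$. We call this last outcome a \emph{revival}.
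\end{enumerate}
In case (iii), a revival has probability $q_s=(\sigma+1)/(s+1)$. By~\eqref{eq:law}, its probability given that the phase is special is
\[
\pi=\frac{(\sigma+1)(\lfloor N/2\rfloor-\sigma)}{(N+1)(N+2)} .
\]

\textbf{The offline cost.} A phase that is not special costs one: move the token on $v$ to the final survivor. A special phase without a revival costs two. Move the token on $v$ to whichever of $a,b$ survives, and at the start of Stage~2 move the token on $z$ to the other final survivor. A phase with a revival costs three. Move from $v$ to $b$, at the start of Stage~2 move from $z$ to the survivor of $A'$, and when $b$ is requested move from $b$ to the survivor of $W$. All these states are feasible.

\textbf{The online cost.} In Stage~1, up to the point where two pages remain, the move off $v$ and the moves off deleted pages cost at least $1+H_k-H_2=H_k-\frac12$ in expectation. A phase that is not special costs at least $\frac12$ more. So it suffices to prove that in a special phase, the expected cost of all other moves exceeds $\frac12+(1+\pi)H_k$ by a constant. We count three disjoint groups of moves.

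First, a token leaves $z$ no later than the start of Stage~2. This costs one.

Second, say that a pick in Stage~2 \emph{hits} a token if the token is on the picked page, or if the token is in $A'$ and $b$ is picked. Each token is hit with probability $1/(|C|+2)$. So the expected number of hits by a pick equals the probability that the pick ends the stage, and the expected total number of hits is one. We charge a hit to the next move of its token. Suppose $s>0$, which fails with probability $o(1)$. A token on the picked page must move at once. A token in $A'$ that is hit must move by the confinement to $\{a\}\cup C$, unless there is a revival. At most one token is in $A'$, so this group costs at least $1-\pi-o(1)$.

Third, we count moves caused by the random choices in Stage~3. By~\eqref{eq:resolve}, these cost at least $H_{s+\alpha}-1$ in case (i) and $H_s-1$ in case (ii). In case (iii) we use the reserve: before each pick, some token is outside $A$. If it is in $C$, it must move when its page is picked. Otherwise it must move when $*$ is picked. So the pick forces a move with probability at least $1/(|C|+1)$. This move starts outside $A$ and comes after the request for $b$, so it is not in the second group.

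Consider the quantity that equals $H_{|C|+1}-1$ before $*$ is picked and $H_{|C|}-1$ afterwards. Each pick lowers it by exactly $1/(|C|+1)$, with $|C|$ measured before the pick. Applying~\eqref{eq:resolve} to the final call, case (iii) therefore costs at least
\[
H_{s+1}-1+q_s\bigl[(H_\alpha+H_{N-s}-2)-(H_{\sigma+1}-1)\bigr].
\]

\textbf{The total.} Add the three groups and subtract $\frac12+(1+\pi)H_k$. With $H_0=0$, the result is at least
\[
\Bigl(\E[H_s]+\tfrac12-H_k\Bigr)+\tfrac12\E[H_{s+\alpha}-H_s]+\pi\Bigl(H_\alpha-H_{\sigma+1}+H_{\lceil N/2\rceil}-H_k-2\Bigr)-o(1).
\]
Let $k\to\infty$. Then $\alpha/N\to\eta=1/9999$, and by~\eqref{eq:law} the variable $s/N$ has limiting density $2u$ on $[0,1]$. Since $\int_0^12u\ln u\,du=-\frac12$, the first term tends to $-\ln(1+\eta)\ge-\eta$. The second tends to
\[
\int_0^1u\ln\Bigl(1+\frac\eta u\Bigr)du\ \ge\ \int_0^1\frac{u\eta}{u+\eta}\,du\ =\ \eta-\eta^2\ln\Bigl(1+\frac1\eta\Bigr)\ >\ \eta-\frac{\eta}{1000}.
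\]
In the third, $\pi\to\frac{\eta}{100}\bigl(\frac12-\frac{\eta}{100}\bigr)>\frac{\eta}{201}$, and the bracket tends to $\ln100-\ln(2+2\eta)-2>1$. The sum of the limits exceeds $\frac{\eta}{201}-\frac{\eta}{1000}>0$, which proves the theorem.
\end{proof}

\end{document}
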